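\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A Short Proof of Virtual Linearity]
{A Short Proof of Virtual Linearity for \\ KPP Reaction-Diffusion Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zlato\v s proved that, to leading order, solutions of KPP
reaction-advection-diffusion equations in general media are determined by the
linearization of the reaction at zero and by the separate evolutions of the
pieces of the initial datum in unit cubes. We give a short proof of this theorem,
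under the same sharp bound on the advection. The infinite sequence of glued moving
subsolutions in the original argument is replaced by one product of a function of
time and a power of a paraboloid. The proof also covers non-local diffusions.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

The invasion of a heterogeneous environment by a species or a chemical reaction
is commonly described by the equation
\begin{equation}\label{1.1}
u_t=\calL u+f(t,x,u)
\end{equation}
for a density $u:\R^+\times\R^d\to[0,1]$. Here $f$ accounts for growth and
$\calL$ for dispersal. The latter will be either the advection-diffusion operator
\begin{equation}\label{1.2}
\calL u:=\sum_{i,j=1}^d A_{ij}(t,x)u_{x_ix_j}+b(t,x)\cdot\nabla u
\end{equation}
or the integral operator
\begin{equation}\label{1.3}
\calL u(t,x):={\rm p.v.}\int_{\R^d}K(t,x,\nu)\,[u(t,x+\nu)-u(t,x)]\,d\nu .
\end{equation}
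The reactions we consider go back to Fisher \cite{Fis} and to Kolmogorov,
Petrovskii, and Piskunov \cite{KPP}, and we take their definition from \cite{Zla}.

\begin{definition}\label{D.1.1}
Let $f:\R^+\times\R^d\times[0,1]\to\R$ be Lipschitz, vanish at $u=0$ and $u=1$,
and satisfy $\inf_{t,x}f(t,x,u)>0$ for each $u\in(0,1)$. We call $f$ a
\emph{KPP reaction} if $c(t,x):=f_u(t,x,0)$ exists everywhere, $\inf c>0$, and
there is a non-decreasing $\psi$ with $\psi(0+)=0$ such that
\begin{equation}\label{1.4}
(c(t,x)-\psi(u))\,u\le f(t,x,u)\le c(t,x)\,u
\qquad\text{for all $(t,x)$ and all $u\in(0,1]$.}
\end{equation}
\end{definition}

\subsection{Virtual Linearity in the Classical Diffusion Case}

It has long been observed that KPP propagation speeds see the reaction only
through $c$ (see \cite{BN} and its references). Zlato\v s \cite{Zla} turned this
observation into a theorem about all solutions in general media. He showed at the
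same time that the initial datum may be cut along the cubes $C_n:=n+(0,1)^d$,
$n\in\Z^d$, and the pieces evolved separately. This \emph{virtual linearity} is
used in the homogenization results \cite{ZZ,Zla2}. Our purpose is to give a
simpler proof of it.

\begin{theorem}[Zlato\v s \cite{Zla}]\label{T.1.2}
Let $f$ be a KPP reaction and let $\calL$ be as in \eqref{1.2}, with $A$ bounded
and symmetric, $A\ge\lambda I$ for some $\lambda>0$, and
$\|b\|_{L^\infty}^2<4\lambda\inf c$. Put
\[
f'(t,x,u):=c(t,x)\min\{u,1-u\}.
\]

{\rm (i)} There are $\phi:\R^+\to\R^+$ with $\lim_{s\to\infty}\phi(s)=0$ and
times $\tau_\delta\ge1$, $\delta\in(0,\frac12]$, with the following property.
Let $u:\R^+\times\R^d\to[0,1]$ solve \eqref{1.1}, and let
$u_n':\R^+\times\R^d\to[0,1]$ be the solution with reaction $f'$ and initial
datum $u(0,\cdot)\chi_{C_n}$. Then for all $\delta\in(0,\frac12]$,
$t\ge\tau_\delta$, and $x\in\R^d$,
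\begin{equation}\label{1.5}
\sup_{n\in\Z^d}u_n'(t-\delta t,x)-\phi(\delta t)\le u(t,x)
\le\sup_{n\in\Z^d}u_n'(t+t^\delta,x)+\phi(t^\delta).
\end{equation}

{\rm (ii)} Suppose that for some $\gamma\in(0,1]$ and all $(t,x)$, the ratio
$f(t,x,u)/u$ is non-increasing in $u\in(0,\gamma]$ and is at most
$f(t,x,\gamma)/\gamma$ for $u\in[\gamma,1]$. Then {\rm (i)} also holds with
$f':=f$, and in that case $\sup_n u_n'\le u$ everywhere.
\end{theorem}

{\it Remarks.}
1. The bound on $b$ is sharp, as is shown in \cite{Zla}.
\smallskip

2. Our $\phi$ and $\tau_\delta$ have the uniformity stated in \cite{Zla}. Apart
from the dependence of $\tau_\delta$ on $\delta$, they depend only on
$d,\lambda,\gamma,\psi$ and on the bounds $\Lambda,B,f_0$ fixed at the start of
Section~\ref{S2}.
\smallskip

3. We prove the second inequality in \eqref{1.5} with $t^\delta$ replaced by any
$s\in[C\ln t,t]$, for a suitable constant $C$. Such a logarithmic shift can also
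be extracted from the estimates in \cite{Zla}.
\smallskip

The proof in \cite{Zla} has two parts, and we keep this division. The first
compares $u$ with the $u_n'$ at equal times, up to subexponential factors. Our
Lemma~\ref{L.2.1} is a finite-sum version of that comparison, and its idea is due
to Zlato\v s. The second part, which is the bulk of his proof, shows that a value
$e^{-\kappa s}$ grows to nearly $1$ within time $s$. There a radial profile is
glued from a damped sine, an affine piece, and a concave cap, and is made to move
outward. Infinitely many such profiles are then stacked inductively, at heights
tending to $1$, and the Harnack inequality puts the first one below the solution.

We replace this construction by the subsolution
\[
\theta(t)\,\Phi(x),\qquad \Phi(x)=\left(1-N^{-4}|x|^2\right)_+^N .
\]
The point is that for large $N$, the function $-\calL\Phi$ obeys two bounds at
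once. It is at most $(\frac1{4\lambda}\|b\|_{L^\infty}^2+o(1))\Phi$, which the
reaction overcomes near $0$. It is also at most $o(1)$, which the reaction
overcomes away from $0$ and $1$. So one stationary profile carries a solution
from arbitrarily small values up to $1-\eps$. The profile depends on $\eps$, but
this costs only a constant factor in the Harnack inequality.

Powers of paraboloids are classical barriers for non-divergence equations (see,
e.g., \cite{BNV,KS}). Compactly supported subsolutions under conditions like
$|b|^2<4\lambda c$ were used by Berestycki, Hamel, and Rossi \cite{BHR} and by
Berestycki, Hamel, and Nadin \cite{BHN} to obtain positive lower bounds on
solutions and their spreading.

\subsection{Extension to Non-local Diffusions}

For \eqref{1.3}, the comparison principle and the Harnack inequality are taken as
hypotheses in \cite{Zla}, and we do the same. They are stated as (C) and (H) in
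Section~\ref{S2}.

\begin{theorem}\label{T.1.3}
Let $f$ be a KPP reaction and let $\calL$ be as in \eqref{1.3}, with $K$ even in
$\nu$. Assume that for some $\alpha\in(0,1]$, some $\Lambda<\infty$, and all
$(t,x)$,
\begin{equation}\label{1.6}
K(t,x,\cdot)\ge\alpha\chi_{B_\alpha(0)}\qquad\text{and}\qquad
\int_{\R^d}K(t,x,\nu)\,|\nu|^2e^{\alpha|\nu|/2}\,d\nu\le\Lambda .
\end{equation}
Then the conclusions of Theorem~\ref{T.1.2} hold in any class of solutions for
which {\rm (C)} and {\rm (H)} are valid.
\end{theorem}

{\it Remark.}
The kernels in \cite{Zla} satisfy \eqref{1.6}. There they must also be
comparable to a radial kernel near $\nu=0$, which we do not need.

\section{Classical Diffusion Case}\label{S2}

We treat both parts of Theorem~\ref{T.1.2} together, with $\gamma:=\frac12$ in
(i) and $f':=f$ in (ii), and we often omit the arguments $(t,x)$. In both cases
$0\le f'(v)\le cv$, and
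\begin{equation}\label{2.1}
f'(v)\ge\frac{f(w)}{w}\,v\qquad\text{when $w\in(0,1]$ and $0\le v\le\gamma w$.}
\end{equation}
In (i) this is because $f'(v)=cv$. In (ii), for $v>0$, the ratio $f(v)/v$ is at
least its value at $\min\{w,\gamma\}$, which is at least $f(w)/w$.

Fix an upper bound $\Lambda$ for $\tr A$, $|b|$, and $c$. Fix also
$B\ge\|b\|_{L^\infty}$ and a continuous $f_0\le\min\{f,f'\}$ on $[0,1]$, positive
on $(0,1)$, such that
\[
\rho:=\frac{B^2}{4\lambda}<\liminf_{v\to0}\frac{f_0(v)}v .
\]
By Definition~\ref{D.1.1}, one may take $B=\|b\|_{L^\infty}$ and
$f_0=\inf_{t,x}\min\{f,f'\}$. Then choose $\kappa>0$ and $v_0\in(0,\frac12)$ with
\begin{equation}\label{2.2}
f_0(v)\ge(\rho+3\kappa)v\qquad\text{for $v\in[0,v_0]$.}
\end{equation}

As in \cite{Zla}, solutions are strong (locally in $W^{(1,2),d+1}$) and take
values in $[0,1]$. We use only two standard facts about them, each valid for both
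reactions $F\in\{f,f'\}$.

\begin{itemize}
\item[(C)] \emph{Comparison principle} (see \cite[Chapter 7]{Lie}). Let
$0\le v\le1$ satisfy $v_t\le\calL v+F(v)$, and let $w\ge0$ satisfy
$w_t\ge\calL w+F(w)$ where $w<1$. If $v\le w$ at the initial time, then $v\le w$
at later times.\footnote{The data $u_n'(0,\cdot)$ jump across hyperplanes
$\{x_i=k\}$, but finitely many of these may be ignored in (C). Indeed, if $\ell$
is a Lipschitz constant of $F$ in $u$, then
$Z=(\frac{\eps}{t+\eps})^{\lambda/(4\Lambda)}
\exp\big((\ell+\Lambda)t-\frac{(x_i-k)^2}{8\Lambda(t+\eps)}\big)$
satisfies $Z_t\ge\calL Z+\ell Z$ and equals $1$ on $\{0\}\times\{x_i=k\}$.
Subtract one such function for each hyperplane from $v-w$, apply the maximum
principle, and let $\eps\to0$.}

\item[(H)] \emph{Harnack inequality} (\cite{KS}, \cite[Corollary 7.42]{Lie}).
There is $\mu>0$ such that each solution $v$ with reaction $F$ satisfies
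$v(t+1,y)\ge\mu v(t,x)$ for $t\ge1$ and $|y-x|\le1$. Here $\mu$ depends only on
$d,\lambda,\Lambda$, because $v_t=\calL v+qv$ with $0\le q\le\Lambda$.
\end{itemize}

We first compare $u$ and $S:=\sup_n u_n'$ at equal times.

\begin{lemma}\label{L.2.1}
There is $C_0$ such that for all $\sigma\in(0,1]$, $t\ge1$, and $x\in\R^d$,
\begin{equation}\label{2.3}
\sigma e^{-\psi(\sigma)t}S(t,x)\le u(t,x)\le C_0\big(t^dS(t,x)+e^{-t}\big).
\end{equation}
\end{lemma}

\begin{proof}
The function $v:=\sigma e^{-\psi(\sigma)t}u_n'$ starts below $u$ and is at most
$\sigma$. By $f'(u_n')\le cu_n'$ and \eqref{1.4},
$v_t-\calL v\le(c-\psi(\sigma))v\le f(v)$. So (C) gives the first inequality.

For the second, fix $(t,x)$ and let $r:=(3\Lambda+1)t$ and $Q:=x+(-r,r)^d$. Let
$I$ be the set of those $n$, at most $(2r+2)^d$ in number, for which $C_n$ meets
$Q$. Define
\[
E(\tau,y):=2e^{3\Lambda\tau-r}\sum_{i=1}^d\cosh(y_i-x_i),
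\qquad W:=E+\gamma^{-1}\sum_{n\in I}u_n' .
\]
Since $E(0,\cdot)\ge1$ outside $Q$, the function $W$ starts above $u$. We have
$\calL E\le2\Lambda E$ and $u_n'\le\gamma W$ for $n\in I$. So where $W<1$,
\eqref{2.1} and $f(W)/W\le\Lambda$ yield
\[
W_\tau-\calL W\ge\Lambda E+\gamma^{-1}\sum_{n\in I}f'(u_n')
\ge\frac{f(W)}{W}\Big(E+\gamma^{-1}\sum_{n\in I}u_n'\Big)=f(W).
\]
By (C), $u(t,x)\le W(t,x)\le 2de^{-t}+\gamma^{-1}(2r+2)^dS(t,x)$.
\end{proof}

Next comes the profile of our subsolution.

\begin{lemma}\label{L.2.2}
For each $\eta>0$ there are an integer $R\ge1$ and a $C^2$ function
$\Phi:\R^d\to[0,1]$, with $\Phi(0)=1$ and $\Phi=0$ outside $B_R(0)$, such that
$\Phi$ and all its translates satisfy
\begin{equation}\label{2.4}
-\calL\Phi\le\min\{(\rho+\eta)\Phi,\,\eta\}.
\end{equation}
\end{lemma}

\begin{proof}
For an integer $N\ge3$, let $R:=N^2$, $h(y):=1-|y|^2/R^2$, and $\Phi:=h_+^N$.
Outside $B_R(0)$ we have $\calL\Phi=0$. Inside, put
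$p:=|\nabla\Phi|/\Phi=2N|y|/(R^2h)$. Then
\[
\frac{D^2\Phi}{\Phi}
=\Big(1-\frac1N\Big)\frac{\nabla\Phi\otimes\nabla\Phi}{\Phi^2}-\frac{2N}{R^2h}\,I
\qquad\text{and}\qquad
\frac{2N}{R^2h}=\frac{2N}{R^2}+\frac{|y|\,p}{R^2}\le\frac2{N^3}+\frac p{N^2}.
\]
Hence for every $A$ and $b$ obeying our bounds,
\[
-\calL\Phi\le\left[-\lambda\Big(1-\frac1N\Big)p^2
+\Big(B+\frac\Lambda{N^2}\Big)p+\frac{2\Lambda}{N^3}\right]\Phi .
\]
The maximum of the bracket over $p\in\R$ tends to $B^2/(4\lambda)=\rho$ as
$N\to\infty$. If we instead drop the quadratic term and use
$p\Phi=|\nabla\Phi|\le 2N/R=2/N$, we get $-\calL\Phi\le O(1/N)$. So \eqref{2.4}
holds for large $N$.
\end{proof}

\begin{lemma}\label{L.2.3}
For each $\eps\in(0,\frac12]$ there is $T_\eps$ such that every solution $v$ with
reaction $f$ or $f'$ satisfies, for all $t\ge1$, $s\ge T_\eps$, and $x\in\R^d$,
\[
v(t,x)\ge e^{-\kappa s}\quad\Longrightarrow\quad v(t+s,x)\ge1-\eps .
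\]
\end{lemma}

\begin{proof}
Let $m:=\frac12\min_{[v_0,1-\eps]}f_0>0$, and take $R,\Phi$ from
Lemma~\ref{L.2.2} with $\eta:=\min\{\kappa,m\}$. Let
$\theta:(-\infty,0]\to(0,1-\eps]$ solve
\[
\dot\theta=\min\{2\kappa\theta,\,m\},\qquad\theta(0)=1-\eps .
\]
Then $\theta(\tau)=C_\eps e^{2\kappa\tau}$ for some $C_\eps>0$ and all
sufficiently negative $\tau$. For $\tau\le t+s$, put
$w(\tau,y):=\theta(\tau-t-s)\,\Phi(y-x)\in[0,1-\eps]$. By \eqref{2.4},
\eqref{2.2}, and the choice of $m$,
\[
w_\tau-\calL w\le\min\{2\kappa w,m\}+\min\{(\rho+\kappa)w,m\}
\le\min\{(\rho+3\kappa)w,2m\}\le f_0(w),
\]
so $w$ is a subsolution for both reactions.

Suppose that $v(t,x)\ge e^{-\kappa s}$. Applying (H) $R$ times gives
$v(t+R,\cdot)\ge\mu^Re^{-\kappa s}$ on $B_R(x)$. Choose $T_\eps>R$ so that for
$s\ge T_\eps$,
\[
\theta(R-s)=C_\eps e^{2\kappa(R-s)}\le\mu^Re^{-\kappa s}.
\]
Then $w\le v$ at time $t+R$, and (C) gives $v(t+s,x)\ge w(t+s,x)=1-\eps$.
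\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.1.2}]
Let $\phi(s):=\frac1s+\inf\{\eps\in(0,\frac12]:T_\eps\le s\}$, with
$\inf\emptyset:=1$. Then $\phi(s)\to0$ as $s\to\infty$, and by Lemma~\ref{L.2.3},
$u$ and all $u_n'$ have the property
\begin{equation}\label{2.5}
v(t,x)\ge e^{-\kappa s}\quad\Longrightarrow\quad v(t+s,x)\ge1-\phi(s)
\qquad(t\ge1,\ s>0).
\end{equation}
Fix $\delta\in(0,\frac12]$. Below, $t$ is large in terms of $\delta$ and the
fixed constants, and this defines $\tau_\delta$.

Let $s:=\delta t$ and choose $\sigma\in(0,1]$ with
$\psi(\sigma)\le\kappa\delta/2$. The first inequality in \eqref{1.5} is trivial
if $S(t-s,x)\le1/s$. Otherwise \eqref{2.3} gives
\[
u(t-s,x)\ge\sigma s^{-1}e^{-\kappa s/2}\ge e^{-\kappa s},
\]
and \eqref{2.5} yields $u(t,x)\ge1-\phi(s)\ge S(t-s,x)-\phi(s)$.

Now let $s$ be any number in $[\frac{d+2}\kappa\ln t,\,t]$, for instance
$s=t^\delta$. If $u(t,x)\le1/t$, then $u(t,x)\le\phi(s)$. Otherwise \eqref{2.3}
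gives
\[
S(t,x)\ge t^{-d}\big((C_0t)^{-1}-e^{-t}\big)>t^{-d-2}\ge e^{-\kappa s}.
\]
So \eqref{2.5} applies to some $u_n'$, and
$S(t+s,x)\ge1-\phi(s)\ge u(t,x)-\phi(s)$. This proves the second inequality in
\eqref{1.5}.

In case (ii), $u_n'$ and $u$ solve the same equation, so (C) also gives $S\le u$.
\end{proof}

\section{Non-local Diffusion Case}\label{S3}

Apart from (C) and (H), the form of $\calL$ mattered only in the bound
$\calL E\le2\Lambda E$ and in Lemma~\ref{L.2.2}. It remains to check these two
points for \eqref{1.3}.

\begin{proof}[Proof of Theorem~\ref{T.1.3}]
Set $\rho:=0$ and increase $\Lambda$ so that $c\le\Lambda$. As $K$ is even, a
$C^2$ function $\Phi$ satisfies
\[
\calL\Phi(y)=\frac12\int_{\R^d}K\,D(y,\nu)\,d\nu,\qquad
D(y,\nu):=\Phi(y+\nu)+\Phi(y-\nu)-2\Phi(y).
\]

In Lemma~\ref{L.2.1}, let $k:=\alpha/2$ and use $r:=(3\Lambda+1)t/k$ and
\[
E(\tau,y):=2e^{3\Lambda\tau-kr}\sum_{i=1}^d\cosh\big(k(y_i-x_i)\big).
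\]
The operator $\calL$ multiplies the $i$th term by
$\int K\,(\cosh(k\nu_i)-1)\,d\nu$. This is at most $\Lambda$, by \eqref{1.6} and
$\cosh z-1\le z^2e^{|z|}$. So $\calL E\le\Lambda E$, and the rest of that proof
is unchanged.

In Lemma~\ref{L.2.2}, let $R$ be a large integer, $h(y):=1-|y|^2/R^2$, and
$\Phi:=h_+^3$. Since $z\mapsto z_+^3$ is convex and
$h(y+\nu)+h(y-\nu)-2h(y)=-2|\nu|^2/R^2$, we have
\begin{equation}\label{3.1}
D(y,\nu)\ge-6R^{-2}h_+(y)^2|\nu|^2 .
\end{equation}
Thus $-\calL\Phi\le3\Lambda R^{-2}h_+^2$, which gives
\begin{equation}\label{3.2}
-\calL\Phi\le3\Lambda R^{-1/2}\,\Phi
\end{equation}
wherever $h\le0$ or $h\ge R^{-3/2}$.

If instead $0<h(y)<R^{-3/2}$, then $1\le|y|<R$. Let $V\subseteq B_\alpha(0)$ be
the ball with center $-\alpha y/(2|y|)$ and radius $\alpha/4$. For $\nu\in V$ we
have $|y+\nu|\le R-\alpha/4$, so $h(y+\nu)\ge\alpha/(4R)$ and
\[
D(y,\nu)\ge\Big(\frac\alpha{4R}\Big)^3-2R^{-9/2}
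\ge\frac12\Big(\frac\alpha{4R}\Big)^3 .
\]
Using $K\ge\alpha$ on $V$ and \eqref{3.1} outside $V$, we obtain
\[
\calL\Phi(y)\ge\frac{\alpha|V|}4\Big(\frac\alpha{4R}\Big)^3-3\Lambda R^{-5}>0
\]
for large $R$. So \eqref{3.2} holds everywhere. It implies \eqref{2.4} once
$3\Lambda R^{-1/2}\le\eta$, and the remainder of Section~\ref{S2} applies as
written.
\end{proof}

\end{document}
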